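\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\xC}{\mathcal{C}}
\newcommand{\ovR}{\overline{\xR}}
\newcommand{\Var}{\mathcal{V}\m{ar}}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\from}{\leftarrow}
\newcommand{\sfrom}{\mathrel{{}^*{\leftarrow}}}
\newcommand{\mix}{\leftrightarrows}

\begin{document}

\title{Confluence Criteria for Critical Pairs Closed in Either Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
By a theorem of Huet, a left-linear rewrite system is confluent if in every
critical pair the inner reduct rewrites to the outer one in a parallel step.
In 1991 L\'evy asked whether the step may point the other way, or either way
(RTA open problem~13). We answer all three of his questions positively for
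systems whose critical pairs contain no constants. Nothing is assumed about
termination, duplication or the positions of the closing steps. The same
answer is obtained in the presence of constants if all overlaps are
inclusions, or if the closing rules are right-linear. We lift the latter two
criteria to logically constrained rewriting and show how to check closedness
with a formula of the background theory. The unrestricted problem remains
open.
\end{abstract}

\section{Introduction}

Two theorems of Huet~\cite{H80} underlie much of the confluence analysis of
non-terminating term rewrite systems (TRSs for short). One concerns linear
systems with strongly closed critical pairs, the other left-linear systems
with parallel closed critical pairs. The second was strengthened by
Toyama~\cite{T88} and van Oostrom~\cite{vO97}. Sch\"opf and
Middeldorp~\cite{SM23} carried the results of Huet and Toyama over to
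logically constrained rewrite systems (LCTRSs), and further criteria followed
in~\cite{SMM24}.

Parallel closedness prescribes a direction: the closing step leads from the
inner reduct of a critical peak to the outer one. L\'evy asked whether this
matters. His questions form Problem~13 in the RTA list of open
problems~\cite{DJK91}. Oyamaguchi and Ohta~\cite{OO97,OO04} gave positive
answers under restrictions on the positions of the closing steps, for
instance that they lie no deeper than the overlap. Oyamaguchi and
Hirokawa~\cite{OH14} gave a partial solution based on subsystems that close
the critical pairs. In the continuation~\cite{HNOO19} of that work,
confluence is reduced to confluence of such a subsystem, provided its
duplicating rules are relatively terminating.

In this paper we drop the restrictions on positions and on termination. We
work with a common weakening of Huet's and L\'evy's conditions, in which each
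component of the closing parallel step may point in either direction. We
prove that a left-linear TRS satisfying it is confluent in each of three
cases: its critical pairs contain no constants, its overlaps are inclusions,
or its closing rules are right-linear. In particular, L\'evy's problem has a
positive solution over every signature without constants. The first two cases
allow arbitrary duplication. They rest on a weight for conversions that does
not grow when a step is duplicated and drops whenever a critical pair is
used. We do not settle the problem for all left-linear TRSs.

\paragraph{Overview}
Section~\ref{sec:prelims} fixes notation. L\'evy's questions are stated in
Section~\ref{sec:confluence}, together with the condition that covers them.
Section~\ref{sec:results} contains the confluence criteria, and
Section~\ref{sec:automation} explains how to check them. What remains of the
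problem is described in Section~\ref{sec:conclusion}. The right-linear case
is proved in the appendix.

\section{Preliminaries}
\label{sec:prelims}

Our notation for term rewriting follows~\cite{BN98}. TRSs may be infinite and
many-sorted. Every rule $\ell \to r$ has a non-variable left-hand side and
satisfies $\Var(r) \subseteq \Var(\ell)$, and rules are identified up to
renaming. A position $q$ is \emph{below} $p$ if $p \leqslant q$, which
includes $p = q$. A rewrite step is always given together with its position
and its rule. A \emph{conversion} is a finite sequence of consecutive forward
and backward steps.

We write $s \pto_P t$ if $t$ results from $s$ by contracting redexes at the
pairwise parallel positions in the possibly empty set $P$. We write
$s \pto_{\geqslant P} t$ for a parallel step all of whose redexes are below
members of $P$.

Two steps from the same term \emph{overlap} if one uses a rule $\ell \to r$
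at a position $p$ and the other takes place at $po$ for a function position
$o$ of $\ell$. Consider steps $s \to_p t$ and $s \to_q u$ of a left-linear
TRS that do not overlap, where $p$ is not below $q$. Let $\ell \to r$ be the
rule used at $p$. If $p$ and $q$ are parallel then $q$ is its own only
\emph{residual}. Otherwise $q = pow$ where $\ell|_o$ is a variable, and the
residuals of $q$ are the positions $po'w$ with $r|_{o'} = \ell|_o$.
Contracting the residuals one after the other gives a conversion
$t \to^* v \from u$ whose last step uses $\ell \to r$ at $p$. We call it the
\emph{square} of the peak $t \from s \to u$. The square of the mirrored peak
is the mirrored conversion. More generally, if no step of $s \pto_P t$
overlaps with a step of $s \pto_Q u$ then contracting residuals gives
$t \pto \cdot \pfrom u$. This is the parallel moves lemma.

An LCTRS~\cite{KN13,SM23} consists of constrained rules
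$\ell \to r~[\varphi]$, to which the calculation rules of the theory are
added. The variables in $\Var(\varphi) \cup (\Var(r) \setminus \Var(\ell))$
are \emph{logical}. They may only be instantiated by \emph{values}, which are
special constants, in such a way that $\varphi$ holds. As in~\cite{SMM24},
linearity conditions on LCTRSs refer to the non-logical variables only.

\section{Confluence}
\label{sec:confluence}

Let $\ell_1 \to r_1$ and $\ell_2 \to r_2$ be variable-disjoint variants of
rules of a TRS. Let $p$ be a function position of $\ell_2$ such that $\ell_1$
and $\ell_2|_p$ have a most general unifier $\sigma$, where the two rules
differ if $p = \epsilon$. This \emph{overlap} gives the \emph{critical peak}
\[
t = \ell_2\sigma[r_1\sigma]_p \;\from\; \ell_2\sigma \;\to\; r_2\sigma = u
\]
and the \emph{critical pair} $t \approx u$. The overlap is an
\emph{inclusion} if $\ell_2|_p$ is an instance of $\ell_1$, or if
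$p = \epsilon$ and $\ell_1$ is an instance of $\ell_2$. Up to mirroring, a
peak of two different overlapping steps is an instance of a critical peak
placed in a context. If the TRS is left-linear then the term $\ell_2\sigma$
is linear.

\begin{theorem}[Huet~\cite{H80}]
A left-linear TRS is confluent if $t \pto u$ for all critical pairs
$t \approx u$. \qed
\end{theorem}

L\'evy~\cite[Problem~13]{DJK91} asked whether the theorem remains true when
$t \pto u$ is replaced by one of the following conditions:
\[
\text{(L1)}~~u \pto t \qquad\quad
\text{(L2)}~~u \to^= t \qquad\quad
\text{(L3)}~~u \to^= t \text{ or } t \to^= u
\]
We treat them together.

\begin{definition}
A \emph{mixed step} $t \mix u$ exists if $t = C[t_1,\dots,t_n]$ and
$u = C[u_1,\dots,u_n]$ for some $n \geqslant 0$, where for each $i$ we have
$t_i \to_\epsilon u_i$ or $u_i \to_\epsilon t_i$. A critical pair
$t \approx u$ is \emph{mixed closed} if $t \mix u$. A TRS is mixed closed if
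all its critical pairs are.
\end{definition}

The relation $\mix$ is symmetric and closed under contexts and substitutions.
Huet's condition and each of (L1)--(L3) imply mixed closedness. A mixed step
is a valley $t \pto \cdot \pfrom u$ whose two halves act at mutually parallel
positions. The following variation on L\'evy's counterexample in~\cite{H80}
shows that the requirement on positions cannot be omitted.

\begin{example}
Consider the linear TRS
\begin{align*}
\m{a}(x) &\to \m{c}(x) &
\m{b}(x) &\to \m{d}(x) \\
\m{f}(\m{a}(x),\m{a}(y)) &\to \m{g}(\m{b}(x),\m{b}(y)) &
\m{g}(\m{b}(x),\m{b}(y)) &\to \m{f}(\m{a}(x),\m{a}(y)) \\
\m{f}(\m{c}(x),\m{a}(y)) &\to \m{f}(\m{a}(x),\m{a}(y)) &
\m{g}(\m{d}(x),\m{b}(y)) &\to \m{g}(\m{b}(x),\m{b}(y)) \\
\m{f}(\m{a}(x),\m{c}(y)) &\to \m{f}(\m{a}(x),\m{a}(y)) &
\m{g}(\m{b}(x),\m{d}(y)) &\to \m{g}(\m{b}(x),\m{b}(y))
\end{align*}
It has no constants, its overlaps are inclusions, and
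$t \pto \cdot \pfrom u$ holds for every critical pair $t \approx u$. Yet the
normal forms $\m{f}(\m{c}(x),\m{c}(y))$ and $\m{g}(\m{d}(x),\m{d}(y))$ are
convertible.
\end{example}

Results on TRSs are transferred to an LCTRS $\xR$ by means of the TRS $\ovR$.
Its rules arise from those of $\xR$, calculation rules included, by replacing
the logical variables with values that satisfy the constraint. We use the
constrained critical pairs $t \approx u~[\varphi]$ of~\cite{SM23} only
through the following result.

\begin{theorem}[{\cite[Section~4]{SMM24}}]
\label{thm:transfer}
An LCTRS $\xR$ and the TRS $\ovR$ have the same rewrite steps at every
position. Every critical pair of $\ovR$ has the form
$t\gamma \approx u\gamma$, where $t \approx u~[\varphi]$ is a constrained
critical pair of $\xR$ and the substitution $\gamma$ maps the variables of
$\varphi$ to values that satisfy $\varphi$. \qed
\end{theorem}

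\section{Main Results}
\label{sec:results}

\begin{theorem}
\label{thm:main}
A left-linear mixed closed TRS is confluent if one of the following holds:
\begin{enumerate}
\item[(a)] no constant occurs in a critical pair,
\item[(b)] every overlap is an inclusion,
\item[(c)] every critical pair is closed by a mixed step that uses
right-linear rules only.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are instances of one criterion, which is phrased in terms
of tracing symbols through rewrite steps. Fix a set of \emph{marked} function
symbols that contains all constants. A position holding a marked symbol is
also called marked. A \emph{site} of a term is a position that is marked or
holds a variable. Every leaf is a site, so every term has one. A rule is
\emph{generating} if its right-hand side contains a marked symbol and its
left-hand side does not.

\begin{definition}
Consider a step $s \to_p t$ with rule $\ell \to r$. A site $q$ of $s$ is an
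\emph{ancestor} of a site $q'$ of $t$ in each of the following cases:
\begin{enumerate}
\item[(A1)] $q = q'$ and $q$ is not below $p$,
\item[(A2)] $q = pow$ and $q' = po'w$, where $\ell|_o$ and $r|_{o'}$ are the
same variable,
\item[(A3)] $q = po$ and $q' = po'$, where $o$ is marked in $\ell$ and $o'$ is
marked in $r$,
\item[(A4)] the rule is generating, $q$ is below $p$, and $q' = po'$ where
$o'$ is marked in $r$.
\end{enumerate}
A critical peak $t \from s \to u$ is \emph{linked} if every marked position
of $t$ has a common ancestor in $s$ with every marked position of $u$.
\end{definition}

Clauses (A1)--(A3) are familiar from origin tracking~\cite{BKV00}. Clause
(A4) ensures that every site of $t$ has an ancestor. Note that a site is
below $p$ if and only if its ancestors are.

\begin{theorem}
\label{thm:linked}
A left-linear TRS is confluent if all its critical peaks are linked and every
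critical pair is closed by a mixed step that uses no generating rule.
\end{theorem}

The proof takes a conversion of minimal weight and turns it into a valley.
Counting steps is of no use, because squares duplicate them. We count each
step once for every thread that runs through it. When a step is duplicated,
its threads are divided among the copies.

\begin{definition}
Let $K$ be a conversion with terms $t_0,\dots,t_n$. A \emph{path} is a
sequence $q_i,\dots,q_j$ with $0 \leqslant i \leqslant j \leqslant n$, where
each $q_k$ is a site of $t_k$ and, for $i \leqslant k < j$, the sites $q_k$
and $q_{k+1}$ are related by the ancestor relation of the step between $t_k$
and $t_{k+1}$. Its \emph{weight} is the number of $k$ with
$i \leqslant k < j$ such that $q_k$ is below the position of that step.

A \emph{thread} is a path that cannot be extended in either direction. It has
the \emph{left end} $q_0$ if $i = 0$ and the \emph{right end} $q_n$ if
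$j = n$. It is \emph{complete} if it has both ends. The weight of a thread
$\theta$ is denoted by $|\theta|$, and $W(K)$ is the sum of the weights of
all threads of $K$.
\end{definition}

There are finitely many threads, so $W(K)$ is a natural number.

\begin{definition}
Let $K$ and $K'$ be conversions from $t$ to $u$. We call $K'$ a \emph{filler}
for $K$ if
\begin{enumerate}
\item[(F1)] every incomplete thread of $K'$ has weight $0$ and has an end
that belongs to no other thread of $K'$, and
\item[(F2)] the complete threads of $K'$ can be mapped injectively to
complete threads of $K$ with the same ends and at least the same weight.
\end{enumerate}
The filler is \emph{strict} if $W(K') < W(K)$.
\end{definition}

\begin{lemma}
\label{lem:replace}
If $K'$ is a filler for $K$ then $W(K_1K'K_2) \leqslant W(K_1KK_2)$ for every
conversion $K_1KK_2$. The inequality is strict if the filler is.
\end{lemma}

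\begin{proof}
Let $K$ lead from $t$ to $u$. For a site $a$ of $t$, let $n_1(a)$ be the
number of threads of $K_1$ with right end $a$ and let $w_1(a)$ be their total
weight. For a site $b$ of $u$, define $n_2(b)$ and $w_2(b)$ in the same way
from the threads of $K_2$ with left end $b$. Write $\bot$ for a missing end
and put $n_i(\bot) = 1$ and $w_i(\bot) = 0$. All values of $n_1$ and $n_2$
are positive.

The threads of $K_1$ without a right end and those of $K_2$ without a left
end are threads of $K_1KK_2$. Let $c$ be their total weight. Every other
thread of $K_1KK_2$ consists of a thread $\theta$ of $K$, extended at each of
its ends by a matching thread of $K_1$ or $K_2$. If $a_\theta$ and $b_\theta$
denote the left and right ends of $\theta$, then $W(K_1KK_2)$ equals
\[
c + \sum_\theta w_1(a_\theta)\,n_2(b_\theta)
  + \sum_\theta n_1(a_\theta)\,|\theta|\,n_2(b_\theta)
  + \sum_\theta n_1(a_\theta)\,w_2(b_\theta)
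\]
The same formula holds for $K'$, with the same $c$. We compare the sums.

In the first sum, the coefficient of $w_1(a)$ is the sum of $n_2(b_\theta)$
over the threads $\theta$ with left end $a$. For $K$ it is at least $1$. If
$a$ is the left end of an incomplete thread of $K'$, the coefficient for $K'$
is $1$ by (F1). Otherwise it is bounded by the coefficient for $K$, by (F2).
So the first sum does not grow, and by symmetry neither does the third.

By (F1), only complete threads of $K'$ contribute to the second sum, so by
(F2) it does not grow. If $W(K') < W(K)$ then some thread is mapped to a
heavier one, or some thread of $K$ of positive weight is not in the image. In
both cases the second sum decreases. \qed
\end{proof}

A conversion is \emph{flat} if its steps take place at pairwise parallel
positions. Its threads are easy to describe. A site that is below none of
these positions forms a constant complete thread of weight $0$. A thread
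below the position of a step is constant on either side of that step. If it
crosses the step, it is complete and has weight $1$. If it does not, it
consists of a site of the redex that is not an ancestor of any site, repeated
up to one end of the conversion. Hence a flat conversion satisfies (F1), and
its complete threads have weight at most $1$ and are determined by their
ends.

\begin{lemma}
\label{lem:square}
In a left-linear TRS, the square of a peak of non-overlapping steps is a
filler for that peak.
\end{lemma}

\begin{proof}
By symmetry we may assume that the peak $t \from s \to u$ consists of
$s \to_p t$ and $s \to_q u$ where $p$ is not below $q$. Let
$q_1,\dots,q_k$ be the residuals of $q$ and let $t \to^* v \from u$ be the
square. Both of its halves are flat. Since every site in the target of a step
has an ancestor, every thread that meets $v$ is complete. The remaining
threads are incomplete threads of one of the halves. This proves (F1).

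Consider a complete thread, with sites $a$ in $t$, $c$ in $v$ and $b$ in $u$.
We find a common ancestor $z$ of $a$ and $b$ in $s$.
\begin{itemize}
\item
Suppose $c = q_iw'$ for some $i$. Then $a = q_iw$ for some $w$, and the only
ancestor of $c$ in $u$ is $b = qw'$. The steps at $q$ and $q_i$ contract the
same redex by the same rule, so $z = qw$ is an ancestor of $b$. It is an
ancestor of $a$ by (A1) or (A2). The thread and $a,z,b$ both have weight $2$
if $q$ is below $p$, and weight $1$ otherwise.
\item
Suppose $c$ is below no $q_i$ and $b$ is not below $q$. Then $a = c$ and we
take $z = b$. The clause that relates $b$ to $c$ in $u \to_p v$ also relates
$z$ to $a$ in $s \to_p t$, and the weights agree.
\item
Suppose $c$ is below no $q_i$ and $b$ is below $q$. Again $a = c$. Clauses
(A1) and (A2) would place $c$ below a residual, and (A3) does not apply
because the steps do not overlap. So $b$ is an ancestor of $c$ by (A4). In
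particular $q$ is below $p$. Any ancestor $z$ of $b$ is below $q$, and hence
is an ancestor of $a$ by (A4). The thread has weight $1$ and $a,z,b$ has
weight $2$.
\end{itemize}
In all cases $a$ and $b$ determine $c$, and hence the thread. So mapping the
thread to $a,z,b$ is injective, which proves (F2). \qed
\end{proof}

\begin{lemma}
\label{lem:overlap}
Under the assumptions of Theorem~\ref{thm:linked}, every peak of overlapping
steps has a strict filler.
\end{lemma}

\begin{proof}
Let $K$ be the peak $t \from s \to u$. If its steps are identical, let $K'$
be the empty conversion. Every site $a$ of $t = u$ has an ancestor $z$, and
the thread $a,z,a$ of $K$ establishes (F2).

Otherwise we may assume by symmetry that $K$ is
$C[t_0\tau] \from C[s_0\tau] \to C[u_0\tau]$ for a critical peak
$t_0 \from s_0 \to u_0$. Let $K'$ be the flat conversion obtained from the
given mixed step $t_0 \mix u_0$ by applying $\tau$ and $C$. It satisfies
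(F1). Consider a complete thread of $K'$ with ends $a$ and $b$. If $a$ is not
below the hole of $C$ then $a = b$, the weight is $0$, and $a,a,a$ is a
thread of $K$. Otherwise we take positions relative to the hole. No rule of
$K'$ is generating, so only (A1)--(A3) apply in $K'$. Since its steps are
instances of steps between $t_0$ and $u_0$, there are two possibilities.
\begin{itemize}
\item
We have $a = ow$ and $b = o'w$, where $t_0|_o$ and $u_0|_{o'}$ are the same
variable. By (A1) and (A2), both occurrences stem from occurrences of this
variable in $s_0$. As $s_0$ is linear, there is only one, say at $o''$. Then
$o''w$ is a common ancestor of $a$ and $b$.
\item
The sites $a$ and $b$ are marked positions of $t_0$ and $u_0$. The critical
peak is linked, so they have a common ancestor $z$ in $s_0$. If $z$ is
marked, it is also a common ancestor in $s_0\tau$. If $z$ holds a variable,
it is related to both $a$ and $b$ by (A4), and any site of $s_0\tau$ below
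$z$ is a common ancestor.
\end{itemize}
So $K$ has a thread with ends $a$ and $b$. It runs through the outer step and
thus has weight at least $1$. As $K'$ is flat, (F2) follows.

It remains to show that $K'$ is strict, in both situations. Take a site in
the contractum of the step $s \to t$, which is below the other step, and a
thread $\theta$ of $K$ with this left end. Then $|\theta| \geqslant 1$, and
$|\theta| = 2$ if $\theta$ is complete. Threads of $K'$ have weight at most
$1$. So $\theta$ is either outside the image of the map in (F2) or heavier
than its preimage. Hence $W(K') < W(K)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:linked}]
Fix two convertible terms and call a conversion between them \emph{light} if
it minimizes $W$. By Lemmata~\ref{lem:replace} and~\ref{lem:overlap}, a light
conversion contains no peak of overlapping steps. By
Lemmata~\ref{lem:replace} and~\ref{lem:square}, it remains light when a peak
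is replaced by its square. So squares can be applied indefinitely without
ever meeting an overlap. We show that they produce a valley.

A \emph{block} is a flat sequence of backward steps. We claim that in a light
conversion, a block followed by a forward step can be transformed by squares
into a sequence of forward steps followed by a block. Let $P$ be the set of
positions of the block and let the forward step use $\ell \to r$ at $q$.
\begin{itemize}
\item
Suppose $q$ is below some $p \in P$. The other members of $P$ are parallel to
$q$, so the forward step moves to the left until it meets the step at $p$.
The square of this peak yields forward steps below $p$, which move past the
rest of the block. The backward steps keep their positions.
\item
Otherwise every member of $P$ is parallel to $q$ or strictly below it. The
forward step moves past the steps of the block one at a time and remains a
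single step at $q$. A backward step parallel to $q$ keeps its position. One
at $qow$, where $\ell|_o$ is a variable, is replaced by steps at the
positions $qo'w$ with $r|_{o'} = \ell|_o$. The resulting positions are
pairwise parallel.
\end{itemize}
This proves the claim. By induction, a block can be moved past any number of
forward steps. Moving the backward steps of a light conversion to the right
in this way, starting with the last one, we obtain a valley. Hence
convertible terms are joinable. \qed
\end{proof}

Linkedness can be read off from the unifier.

\begin{lemma}
\label{lem:unifier}
A critical peak $\ell_2\sigma[r_1\sigma]_p \from \ell_2\sigma \to r_2\sigma$
is linked if $\ell_1 \to r_1$ is not generating and $x\sigma$ contains no
marked symbol for any $x \in \Var(\ell_2)$.
\end{lemma}

\begin{proof}
By (A1)--(A3), a marked position of $\ell_2\sigma[r_1\sigma]_p$ has a marked
ancestor $z$. By the assumption on $\sigma$, the position $z$ is marked in
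$\ell_2$ and the marked positions of $r_2\sigma$ are those of $r_2$. So $z$
is an ancestor of all of them by (A3). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
For (a), mark exactly the constants. The critical pairs have no marked
positions, so all critical peaks are linked. The right-hand side of a closing
rule has an instance that occurs in a critical pair, so the rule is not
generating. Hence Theorem~\ref{thm:linked} applies.

For (b), mark all function symbols. Then no rule is generating. If
$\ell_2|_p$ is an instance of $\ell_1$, the unifier can be chosen to fix the
variables of $\ell_2$, and the peak is linked by Lemma~\ref{lem:unifier}. The
remaining critical peaks are mirror images of such peaks. Again
Theorem~\ref{thm:linked} applies.

Part (c) is proved in the appendix. \qed
\end{proof}

\begin{example}
Let $B(x)$ abbreviate $\m{g}(x,\m{f}(\m{g}(x,\m{f}(\m{a}(x)))))$ and consider
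the TRS
\begin{align*}
\m{a}(\m{c}(x)) &\to B(\m{c}(x)) &
\m{k}(\m{c}(x),y) &\to \m{h}(B(\m{c}(x)),\m{a}(y)) \\
\m{f}(\m{a}(x)) &\to \m{f}(\m{g}(x,\m{f}(\m{a}(x)))) &
\m{k}(x,\m{c}(y)) &\to \m{h}(\m{a}(x),B(\m{c}(y))) \\
\m{h}(\m{a}(x),\m{a}(y)) &\to \m{k}(x,y)
\end{align*}
With $X = \m{c}(x)$ and $Y = \m{c}(y)$, its critical pairs are, up to
symmetry,
\begin{align*}
\m{f}(B(X)) &\approx \m{f}(\m{g}(X,\m{f}(\m{a}(X)))) &
\m{h}(B(X),\m{a}(y)) &\approx \m{k}(X,y) \\
\m{h}(B(X),\m{a}(Y)) &\approx \m{h}(\m{a}(X),B(Y)) &
\m{h}(\m{a}(x),B(Y)) &\approx \m{k}(x,Y)
\end{align*}
The upper left pair is closed by a step from right to left at position $12$,
the pairs on the right by root steps from right to left, and the lower left
pair by a mixed step with two components. So the TRS is confluent by
Theorem~\ref{thm:main}(a).

The upper left pair is not closed by any rewrite sequence from left to right,
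since all applicable rules increase the size. Its closing step lies strictly
below the overlap and uses a duplicating, non-terminating rule. Moreover, in
the peak
\[
\m{h}(B(X),B(Y)) \pfrom \m{h}(\m{a}(X),\m{a}(Y)) \to \m{k}(X,Y)
\]
no parallel step or multi-step leads from the right term to a reduct of the
left one. So the criteria based on parallel or simultaneous critical pairs
in~\cite{G96,O98,T81} do not apply either.
\end{example}

For linear TRSs, conditions (L2) and (L3) imply strong closedness and hence
confluence~\cite{H80}. This argument does not cover (L1), so part (c) needs a
proof even in the linear case.

\begin{example}
The rules $\m{c} \to \m{s}(\m{c})$,
$\m{a} \to \m{p}(\m{s}(\m{c}),\m{s}(\m{c}))$ and
$\m{h}(\m{a}) \to \m{h}(\m{p}(\m{c},\m{c}))$ satisfy (L1). They are not
strongly closed, because two steps are needed to rewrite
$\m{h}(\m{p}(\m{c},\m{c}))$ to a reduct of
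$\m{h}(\m{p}(\m{s}(\m{c}),\m{s}(\m{c})))$.
\end{example}

We turn to LCTRSs. Since values are constants, parts (b) and (c) are the
relevant ones.

\begin{definition}
A constrained critical pair $t \approx u~[\varphi]$ is \emph{mixed closed} if
$t\gamma \mix u\gamma$ for every assignment $\gamma$ of values to
$\Var(\varphi)$ that satisfies $\varphi$.
\end{definition}

The mixed step, including its directions, may depend on $\gamma$.

\begin{corollary}
\label{cor:lctrs}
Let $\xR$ be a left-linear LCTRS whose constrained critical pairs are mixed
closed. Then $\xR$ is confluent if all overlaps of $\ovR$ are inclusions, or
if the mixed steps can be chosen to use right-linear rules only.
\end{corollary}

\begin{proof}
The TRS $\ovR$ is left-linear, and right-linear rules of $\xR$ give
right-linear rules of $\ovR$. The substitution in Theorem~\ref{thm:transfer}
is an assignment of values to $\Var(\varphi)$ followed by a further
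substitution. As $\mix$ is closed under substitutions, $\ovR$ is mixed
closed. It is confluent by Theorem~\ref{thm:main}, and it has the same
rewrite relation as $\xR$. \qed
\end{proof}

\begin{example}
Consider the following LCTRS $\xR$ over the integers:
\begin{align*}
\m{c}(n,x) &\to \m{c}(m,\m{g}(x,x)) && [m = n + 1] \\
\m{f}(n,x) &\to \m{p}(\m{c}(m,\m{g}(x,x)),\m{c}(m,\m{g}(x,x)))
&& [m = n + 1] \\
\m{h}(\m{f}(n,x)) &\to \m{h}(\m{p}(\m{c}(n,x),\m{c}(n,x)))
&& [n \geqslant 0]
\end{align*}
Its only non-trivial constrained critical pair comes from the last two rules.
It is closed from the outer to the inner reduct by two parallel applications
of the first rule. All overlaps of $\ovR$ are inclusions, so $\xR$ is
confluent by Corollary~\ref{cor:lctrs}. It is neither terminating, linear nor
almost parallel closed, so no criterion in~\cite{SM23} applies.
\end{example}

\section{Automation}
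\label{sec:automation}

For finite TRSs the assumptions of Theorems~\ref{thm:main}
and~\ref{thm:linked} are decidable, as there are finitely many critical
peaks, mixed steps between two given terms, and relevant markings. A
constrained critical pair may have infinitely many instances. For a finite
left-linear LCTRS we express its mixed closedness by a single formula.

Let $X$ be a set of variables that range over values. We start from the
formula $E_X(s,t)$ used in~\cite{SM23} to test triviality. It is $\m{true}$
if $s$ and $t$ are identical. It is the equation $s = t$ if both are values
or members of $X$, of the same sort. It is $\bigwedge_i E_X(s_i,t_i)$ if
$s = f(s_1,\dots,s_n)$ and $t = f(t_1,\dots,t_n)$, and $\m{false}$ in all
other cases. An assignment $\gamma$ of values to $X$ satisfies $E_X(s,t)$ if
and only if $s\gamma = t\gamma$.

\begin{definition}
Let $\rho\colon \ell \to r~[\psi]$ be a fresh variant of a rule, with logical
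variables $Y$. Let $\sigma$ map every non-logical variable of $\ell$ to the
subterm of $s$ at the position of that variable, and put
\[
S_\rho(s,t) \;=\; \exists Y.~\psi \land E_{X \cup Y}(\ell\sigma,s) \land
E_{X \cup Y}(r\sigma,t)
\]
If one of these subterms is missing or has the wrong sort then
$S_\rho(s,t) = \m{false}$. Define
\[
M(s,t) \;=\; E_X(s,t) \lor
\bigvee_\rho \big(S_\rho(s,t) \lor S_\rho(t,s)\big) \lor
\bigwedge_{i=1}^n M(s_i,t_i)
\]
where the last disjunct is present only if $s = f(s_1,\dots,s_n)$ and
$t = f(t_1,\dots,t_n)$. Here $\rho$ ranges over the rules of the LCTRS and
the calculation rules for the symbols in $s$ and $t$.
\end{definition}

\begin{lemma}
A constrained critical pair $t \approx u~[\varphi]$ is mixed closed if and
only if $\varphi \Rightarrow M(t,u)$ is valid, where $X = \Var(\varphi)$.
\end{lemma}

\begin{proof}
Let $\gamma$ assign values to $X$. The terms $t$ and $t\gamma$ have the same
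positions. So a root step from $t\gamma$ with rule $\rho$ must bind every
non-logical variable $x$ to $x\sigma\gamma$, and only the values of $Y$
remain to be chosen. Hence $\gamma$ satisfies $S_\rho(t,u)$ if and only if
$t\gamma \to_\epsilon u\gamma$ by $\rho$. A mixed step is an identity, a root
step in one of the two directions, or a tuple of mixed steps between
arguments. By induction on $t$, the assignment $\gamma$ satisfies $M(t,u)$ if
and only if $t\gamma \mix u\gamma$. \qed
\end{proof}

Mixed closedness is therefore decidable whenever the first-order theory of
the constraints is, as for linear integer or real arithmetic. No search for
equivalent constrained terms is involved.

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that the direction in Huet's parallel closedness condition is
immaterial for three classes of left-linear systems. A counterexample to any
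of L\'evy's questions must have a constant in a critical pair, an overlap
that is not an inclusion, and a critical pair whose closing requires a
duplicating rule. By Theorem~\ref{thm:linked}, it must moreover fail the
assumptions of that theorem for every marking.

Whether such a system exists is left open. The familiar replacement of
constants by unary symbols does not reduce the general problem to part (a). A
variable of a closing rule may match a ground term whose occurrences on the
two sides of the critical pair have no common ancestor. After the replacement
these occurrences may differ, and then the pair is no longer closed. The same
situation obstructs our proof, because the closing step joins threads that
were separate before.

\appendix

\section{Proof of Theorem~\ref{thm:main}(c)}

We first treat linear TRSs. Call a set $D$ of terms \emph{repairable} if for
all $s \in D$ and $s \pto_P t$ there is a term $t' \in D$ with
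$t \pto_{\geqslant P} t'$. Let $D^+$ be the set of terms that reach $D$ in
one parallel step.

\begin{lemma}
\label{lem:repair}
In a linear mixed closed TRS, if $D$ is repairable then so is $D^+$.
\end{lemma}

\begin{proof}
Let $s \pto_P t$ and $s \pto_Q u$ with $u \in D$. We construct $t' \in D^+$
with $t \pto_{\geqslant P} t'$. Following Huet~\cite{H80}, we use induction
on the number of positions of $s$ that are below both a member of $P$ and a
member of $Q$. There are three cases.
\begin{enumerate}
\item
Steps at $p \in P$ and $q \in Q$ overlap and $q \leqslant p$. Let $s'$ be the
result of the step at $p$. Then $s'|_q \mix u|_q$. So
$s'|_q \pto_{P_1} v$ and $u|_q \pto_{P_2} v$ for some $v$, where all members
of $P_1$ are parallel to all members of $P_2$. Since $D$ is repairable and
$u \pto_{qP_2} u[v]_q$, we obtain $u[v]_q \pto_{\geqslant qP_2} u'$ with
$u' \in D$.

The term $s'$ rewrites to $u[v]_q$ at the positions
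$(Q \setminus \{q\}) \cup qP_1$, which are parallel to those in $qP_2$. Hence
$s' \pto_{Q'} u'$, where all members of $Q'$ are below members of $Q$. We
also have $s' \pto_{P \setminus \{p\}} t$. The terms $s$ and $s'$ agree below
$P \setminus \{p\}$. So every position counted for the new peak was counted
before, whereas $p$ is no longer counted. The induction hypothesis yields
$t'$.
\smallskip
\item
Steps at $p \in P$ and $q \in Q$ overlap and $p < q$. Let $s'$ be the result
of the step at $q$. Then $t|_p \pto_{P_1} v$ and $s'|_p \pto_{P_2} v$, with
$P_1$ and $P_2$ mutually parallel. Put $P' = (P \setminus \{p\}) \cup pP_2$.
We have $s' \pto_{P'} t[v]_p$ and $s' \pto_{Q \setminus \{q\}} u$. This peak
is smaller, by the argument of case~1 with $P$ and $Q$ exchanged. The
induction hypothesis gives $t[v]_p \pto_{\geqslant P'} t'$ with
$t' \in D^+$. The positions of $t \pto_{pP_1} t[v]_p$ are parallel to those
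in $P'$, so the two steps combine into $t \pto_{\geqslant P} t'$.
\smallskip
\item
No steps overlap. Let $P_0$ consist of the members of $P$ that are not below
a member of $Q$, and define $Q_0$ symmetrically. The positions in
$P_0 \cup Q_0$ are pairwise parallel. By right-linearity, each
$p \in P \setminus P_0$ has at most one residual $p^*$ in $u$. The parallel
moves lemma gives $t \pto v$ and $u \pto_{P'} v$, where $P'$ consists of
$P_0$ and the residuals $p^*$. We have $t|_p \pto v|_p$ for $p \in P_0$, and
$t|_p = v|_{p^*}$ whenever $p^*$ exists. Since $D$ is repairable,
$v \pto_{\geqslant P'} v'$ for some $v' \in D$.

Obtain $t'$ from $t$ by replacing $t|_p$ with $v|_p$ for $p \in P_0$, and
with $v'|_{p^*}$ whenever $p^*$ exists. Then $t \pto_{\geqslant P} t'$. For
$p \in P_0$ we have $t'|_p = v|_p \pto v'|_p$. For $q \in Q_0$ we have
$t'|_q \to_\epsilon v'|_q$, because the step $t|_q \to_\epsilon v|_q$ uses a
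linear rule and the instances of its variables have been changed in the same
way on both sides. Outside $P_0 \cup Q_0$ the terms $t'$ and $v'$ agree.
Hence $t' \pto v'$ and $t' \in D^+$. \qed
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:linear}
Linear mixed closed TRSs are confluent.
\end{lemma}

\begin{proof}
Let $t \sfrom s \to^* u$. Let $D_0$ be the set of reducts of $u$ and put
$D_{n+1} = D_n^+$. The set $D_0$ is closed under rewriting and thus
repairable. By Lemma~\ref{lem:repair} every $D_n$ is repairable, so a step
from a term in $D_n$ leads to a term in $D_{n+1}$. Since $s$ belongs to some
$D_n$, so does $t$. Hence $t$ rewrites to a reduct of $u$. \qed
\end{proof}

The next lemma is a special case of~\cite[Theorem~3]{HNOO19}. We include a
direct proof, which makes plain that it holds for infinite TRSs.

\begin{lemma}
\label{lem:closing}
Let $\xR$ be left-linear and let $\xC \subseteq \xR$ be linear and confluent.
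If the two sides of every critical pair of $\xR$ are convertible in $\xC$
then $\xR$ is confluent.
\end{lemma}

\begin{proof}
For $\xC$-convertibility classes $A$ and $B$, write $A \Rightarrow B$ if
there is a parallel $\xR$-step from a member of $A$ to a member of $B$. Call
such a step \emph{minimal} if it contracts as few redexes as possible. Note
that the results of two overlapping $\xR$-steps lie in the same class.

Let $s \pto_P t$ be minimal and $s \to_\xC s'$. If this step overlaps with
the step at some $p \in P$, then the result of the latter lies in $A$ and
reaches $t$ with fewer redexes, which is impossible. So the parallel moves
lemma gives $s' \pto t'$ with $t' \in B$. As $\xC$ is right-linear, this step
contracts at most $|P|$ redexes and is again minimal. Thus every
$\xC$-reduct of $s$ is the source of a minimal step. Since $\xC$ is
confluent, $A \Rightarrow B$ implies that every member of $A$ rewrites to a
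member of $B$.

For the same reason, a peak $B \Leftarrow A \Rightarrow B'$ is witnessed by
minimal steps with a common source. We show
$B \Rightarrow \cdot \Leftarrow B'$ by induction on their total number of
redexes. If there is no overlap, the parallel moves lemma applies. Otherwise
the results of two overlapping steps lie in one class $A'$, and
$B \Leftarrow A' \Rightarrow B'$ needs fewer redexes.

So $\Rightarrow$ is confluent. If $t \sfrom s \to^* u$ in $\xR$ then $t$ and
$u$ rewrite to members of one class, and these are joinable in $\xC$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(c)]
Let $\xC$ consist of the right-linear rules of the given TRS $\xR$. All
critical pairs of $\xR$, and in particular those of $\xC$, are closed by
mixed steps of $\xC$. So $\xC$ is confluent by Lemma~\ref{lem:linear}, and
$\xR$ is confluent by Lemma~\ref{lem:closing}. \qed
\end{proof}

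\end{document}
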